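\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\F}{\mathbb{F}}

\title{Contact invariants of singularity links without graded roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karakurt and \"Ozt\"urk proved that the Ozsv\'ath--Szab\'o invariant of the
canonical contact structure of a proper almost rational singularity is not
divisible by $U$, and deduced obstructions to Stein cobordisms. Bodn\'ar and
Plamenevskaya extended this to all non-rational singularities with rational
homology sphere links. Both proofs pass through lattice cohomology and the
structure theory of graded roots. We prove the general statement by a short
induction on effective cycles, driven by one averaging identity. We also
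shorten the construction of Stein cobordisms from arbitrary contact
$3$-manifolds to proper almost rational singularity links.
\end{abstract}
\maketitle

\section{Introduction}

Let $(Z,0)\subset(\mathbb{C}^N,0)$ be a normal surface singularity. Its link
$M$ is the intersection of $Z$ with a small sphere about the origin, and the
complex lines tangent to $M$ form the canonical contact structure. This
structure is determined by $M$ up to contactomorphism \cite{CNP} and is Stein
fillable \cite{BO}.

Karakurt and \"Ozt\"urk \cite{KO} asked when such contact manifolds are joined
by Stein cobordisms. They studied N\'emethi's almost rational (AR)
singularities \cite{N}, calling the non-rational ones \emph{proper AR}. The
purpose of this note is to give simpler proofs of their two theorems. The
first says that proper AR links receive cobordisms from everywhere.

\begin{theorem}[\cite{KO}]\label{thm:exist}
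From any closed contact $3$-manifold there is a Stein cobordism to the link of
some proper AR-singularity, equipped with its canonical contact structure.
\end{theorem}

Their main theorem restricts the cobordisms that leave such a link. Let
$c^+(\xi)\in HF^+(-M)$ be the Ozsv\'ath--Szab\'o invariant of a contact
structure $\xi$ on $M$, with coefficients in $\F=\mathbb{Z}/2\mathbb{Z}$.
Following Karakurt \cite{K}, put
\[
\sigma(\xi)=-\sup\{d\geq 0 : c^+(\xi)\in U^d\cdot HF^+(-M)\}.
\]
Thus $\sigma(\xi)=0$ means that $c^+(\xi)$ is not in the image of $U$. We state
the theorem in the generality later reached by Bodn\'ar and Plamenevskaya.

\begin{theorem}[\cite{KO,BP}]\label{thm:main}
Let $(M,\xi)$ be the canonical contact link of a non-rational normal surface
singularity, and suppose that $M$ is a rational homology sphere. (This includes
every proper AR-singularity.) Then $\sigma(\xi)=0$. Consequently $(M,\xi)$
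admits no Stein cobordism to $(M',\xi')$ if
\begin{enumerate}
\item $\xi'$ has a planar supporting open book, or
\item $M'$ is the link of a rational singularity, or
\item $c^+(\xi')=0$.
\end{enumerate}
\end{theorem}

The proof in \cite{KO} identifies $HF^+(-M)$ with the homology of a graded root
and locates $c^+(\xi)$ in it by means of Laufer sequences. The proof in
\cite{BP}, the simplest earlier one that we know, needs only a homomorphism to
lattice cohomology. It follows $c^+(\xi)$ through three models of that module,
applies N\'emethi's structure theorems for the canonical graded root
\cite[Theorems 6.1 and 6.3]{N}, and devotes a further section to resolutions
containing $(-1)$-curves.

Our proof of $\sigma(\xi)=0$ uses none of these constructions or structure
theorems. A good resolution gives a cobordism map
$F_l\colon HF^+(-M)\to HF^+(S^3)$ for each cycle $l$. With $\chi$ the
Riemann--Roch function, we show by induction on $l$ that
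\[
U^{1-\chi(l)}F_l=UF_0\qquad\text{whenever } l\geq0 \text{ and } \chi(l)\leq 1.
\]
Non-rationality supplies such an $l$ with $\chi(l)\le 0$ for which $F_l$ kills
$c^+(\xi)$. Since $F_0$ does not kill $c^+(\xi)$, this class cannot be a
multiple of $U$. The cycle is pulled back from the minimal resolution, so
$(-1)$-curves need no separate analysis.

The idea of testing $c^+(\xi)$ against the maps $F_l$ by Plamenevskaya's
theorem \cite{P} is Karakurt's \cite{K}. That the adjunction relations suffice,
with no computation of $HF^+$, was observed in \cite{BP}. Our contribution is
the direct argument of Sections~\ref{s:identity} and~\ref{s:proof}.

Sections~\ref{s:contact} and~\ref{s:plumb} collect standard facts.
Theorem~\ref{thm:exist} is proved in Section~\ref{s:constr}, and
Theorem~\ref{thm:main} is proved independently in Section~\ref{s:HF}.
Section~\ref{s:ex} contains an example.

\section{Contact Preliminaries}\label{s:contact}

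Our $3$-manifolds are closed, oriented and connected, and contact structures
are positive and co-oriented. We write $t_a$ for the right-handed Dehn twist
along a curve $a$. Theorem~\ref{thm:exist} uses three facts about open books.

\begin{enumerate}
\item[(O1)] Every contact structure is supported by an open book $(S,\phi)$,
which determines it up to isotopy. By positive stabilization we may assume
that $S$ has connected boundary and genus at least two \cite{Gi,Et}.
\item[(O2)] If $a\subset S$ is non-separating, then $(S,\phi\,t_a)$ supports the
result of a Legendrian surgery on the contact manifold of $(S,\phi)$
\cite{Et}. The trace of a sequence of Legendrian surgeries is a Stein
cobordism \cite{El}.
\item[(O3)] If a holomorphic function $f\colon(Z,0)\to(\mathbb{C},0)$ has an
isolated singularity, then the open book on the link with binding $\{f=0\}$ and
fibration $\arg f$ supports the canonical contact structure
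\cite[Theorem 3.9]{CNP}.
\end{enumerate}

\section{Preliminaries on Plumbings}\label{s:plumb}

\subsection{The lattice $L$}
Suppose that the link $M$ is a rational homology sphere. A good resolution $X$
of the singularity is then a plumbing of disk bundles over spheres $b_j$ along
a tree $\Gamma$, with $\partial X=M$. The $b_j$ form a basis of the negative
definite lattice $L=H_2(X;\mathbb{Z})$. For a cycle $l=\sum l_jb_j$ put
$|l|=\sum l_j$. We write $l\ge0$ if all $l_j\geq0$, and $l>0$ if also
$l\neq0$.

The canonical class $K=-c_1(X)$ satisfies $K(b_j)=-b_j\cdot b_j-2$. The
function
\[
\chi(l)=-\tfrac12\bigl(K(l)+l\cdot l\bigr)
\]
takes integer values, and expanding the square gives
\begin{equation}\label{eq:step}
\chi(l-b_j)=\chi(l)+1+K(b_j)+l\cdot b_j .
\end{equation}

\subsection{Rational and almost rational graphs}
The function $\chi$ is defined by the same formula on any resolution, good or
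not. \emph{Artin's criterion} \cite{A} says that, on any one resolution, the
singularity is rational if and only if $\chi(l)\geq1$ for all $l>0$. A tree
$\Gamma$ with this property is called rational. For example, $\Gamma$ is
rational if each $-b_j\cdot b_j$ is at least the valency of $b_j$
\cite[\S6.2]{N}.

A negative definite tree of spheres is AR if lowering one of its weights makes
it rational, and a singularity is AR if it has such a good resolution graph. In
particular, links of AR-singularities are rational homology spheres.

\section{Construction of Stein Cobordisms}\label{s:constr}

We keep the target manifolds and the use of the chain relation from \cite{KO}.
The Lefschetz fibration constructed there is replaced by (O3). A related
shortcut is indicated in a remark of \cite[Section 4]{KO}.

Let $S$ have genus $g\geq2$ and one boundary component, let $\delta$ be
parallel to the boundary, and put $q=2g+1$. For a chain of curves
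$a_1,\dots,a_{2g}$ on $S$, set $h=t_{a_1}\cdots t_{a_{2g}}$. It is classical
that $(S,h)$ is the Milnor open book of $f=x^2+y^q$ on $S^3$. The chain
relation \cite[Proposition 4.12]{FM} reads $h^{2q}=t_\delta$.

\begin{lemma}\label{l:book}
For $n\geq1$ and $r=2qn+1$, the singularity $Z=\{x^2+y^q+z^r=0\}$ is proper AR,
and $(S,h^r)$ supports the canonical contact structure on its link
$\Sigma(2,q,r)$.
\end{lemma}

\begin{proof}
As $2,q,r$ are pairwise coprime, the link is a Seifert fibered homology sphere.
Its resolution graph is a star-shaped tree of spheres whose non-central weights
are at most $-2$, so lowering the central weight makes it rational. Rational
double points are quotient singularities, whereas $\pi_1(\Sigma(2,q,r))$ is
infinite because $1/2+1/q+1/r<1$ \cite{M}. Hence $Z$ is proper AR.

By (O3), the open book $\arg z$ supports the canonical contact structure. The
action $s\cdot(x,y,z)=(s^{qr}x,s^{2r}y,s^{2q}z)$ of the positive reals preserves
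$Z$ and $\arg z$, and its orbits identify the link with
$Z\cap\{|x|^2+|y|^2=1\}$. Forgetting $z$ exhibits this manifold as the $r$-fold
cyclic cover of $S^3$ branched along $\{f=0\}$, with $r\arg z=\arg(-f)$. So the
open book is $(S,h^r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Choose a supporting open book $(S,\phi)$ as in (O1). Let $P$ be the monoid
generated by right-handed twists along non-separating curves. By the chain
relation, $P$ contains $t_\delta$ and $t_{a_1}^{-1}t_\delta$. Now $P$ is
invariant under conjugation, $t_\delta$ is central, and all non-separating
twists are conjugate. So $t_a^{-1}t_\delta\in P$ for every non-separating $a$.
Such twists generate the mapping class group \cite{FM}, whence
$\phi^{-1}t_\delta^n\in P$ for large $n$. Therefore
\[
h^{2qn+1}=\phi\cdot(\phi^{-1}t_\delta^n)\,h\in\phi P ,
\]
and (O2) and Lemma~\ref{l:book} give the cobordism.
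\end{proof}

\section{Heegaard Floer homology and Stein cobordism obstructions}\label{s:HF}

\subsection{Cobordism maps and the contact invariant}
Let $W$ be a simply connected $4$-manifold bounded by a rational homology
sphere $M$. Spin$^c$ structures on $W$ correspond, through $c_1$, to
characteristic classes $k\in H^2(W;\mathbb{Z})$. Removing a ball from $W$ gives
$\F[U]$-linear maps \cite{OS4}
\[
F_{W,k}\colon HF^+(-M)\to HF^+(S^3).
\]
We use three standard properties, all of which also underlie \cite{KO} and
\cite{BP}.

\begin{enumerate}
\item[(H1)] \emph{Adjunction relation} \cite[Proposition 2.4]{OSp}. For the
plumbing $X$, let $2n=k(b_j)+b_j\cdot b_j$ and $k'=k+2\PD(b_j)$. Then
$F_{X,k}=U^nF_{X,k'}$ if $n\geq0$, and $F_{X,k'}=U^{-n}F_{X,k}$ if $n\leq0$.
\item[(H2)] \emph{Blow-up formula} \cite[Theorem 3.7]{OS4}. If
$\widehat W=W\#\overline{\mathbb{CP}}{}^2$ has exceptional class $e$, then
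$F_{\widehat W,\,k\pm\PD(e)}=F_{W,k}$.
\item[(H3)] \emph{Stein fillings} \cite[Theorem 4]{P}. If $(W,J)$ is a Stein
filling of $(M,\xi)$, then $F_{W,k}(c^+(\xi))\neq0$ if and only if $k=c_1(J)$.
(For the formulation with arbitrary $k$, see \cite[Remark 2.14]{Gh} and note
that the symplectic form is exact.)
\end{enumerate}

\subsection{An identity between cobordism maps}\label{s:identity}
For $l\in L$ put
\[
F_l=F_{X,\,-K-2\PD(l)} .
\]
Take $k=-K-2\PD(l)$ in (H1). Then $F_{X,k'}=F_{l-b_j}$, and
$n=\chi(l)-\chi(l-b_j)$ by \eqref{eq:step}. For either sign of $n$ we obtain
\begin{equation}\label{eq:adj}
U^{1-\chi(l)}F_l=U^{1-\chi(l-b_j)}F_{l-b_j}
\qquad\text{if }\chi(l)\le1\text{ and }\chi(l-b_j)\leq1 .
\end{equation}

\begin{proposition}\label{p:key}
If $l\geq0$ and $\chi(l)\leq1$, then $U^{1-\chi(l)}F_l=UF_0$.
\end{proposition}

\begin{proof}
We induct on $|l|$, the case $l=0$ being trivial. For $l>0$ it suffices, by
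\eqref{eq:adj}, to find $j$ with $l_j>0$ and $\chi(l-b_j)\leq1$. If $|l|=1$
this is clear, as $\chi(0)=0$. If $|l|\geq2$, multiply \eqref{eq:step} by $l_j$
and sum over $j$. Since $K(l)+l\cdot l=-2\chi(l)$, we get
\begin{equation}\label{eq:avg}
\sum_j l_j\,\chi(l-b_j)=|l|+(|l|-2)\,\chi(l)\leq 2|l|-2 .
\end{equation}
So the average of the integers $\chi(l-b_j)$, with weights $l_j$, is less than
$2$. One of them with $l_j>0$ is therefore at most $1$.
\end{proof}

The averaging in \eqref{eq:avg} is modelled on the classical proof that a
positive root is built from simple roots one at a time \cite[\S10.2]{Hu}. It
takes the place of N\'emethi's theorem that the sublevel set $\{\chi\le1\}$ is
connected \cite[Theorem 6.1(d)]{N}, and of Laufer's computation sequences
\cite{L}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{s:proof}
Let $X_0$ be the minimal resolution, with canonical class $K_0$, and let
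$\pi\colon X\to X_0$ be a sequence of blow-ups, possibly empty, that produces a
good resolution. Both manifolds are simply connected. We have
$K=\pi^*K_0+\sum\PD(e_i)$, where the exceptional classes $e_i$ are orthogonal
to all classes pulled back from $X_0$.

By Artin's criterion there is a cycle $l_0>0$ on $X_0$ with $\chi(l_0)\leq0$.
Its total transform $l=\pi^*l_0$ satisfies $l>0$ and
$\chi(l)=\chi(l_0)\leq0$. By (H2),
\[
F_0=F_{X_0,\,-K_0},\qquad F_l=F_{X_0,\,-K_0-2\PD(l_0)} .
\]
A small deformation of the complex structure makes $X_0$ a Stein filling of
$(M,\xi)$ \cite{BO}, with first Chern class $-K_0$. Moreover $\PD(l_0)\neq0$,
since the intersection form is definite. Writing $c=c^+(\xi)$, we get from (H3)
\[
F_0(c)\neq0,\qquad F_l(c)=0 .
\]
If $c=Ux$ for some $x\in HF^+(-M)$, then Proposition~\ref{p:key} and
$-\chi(l)\geq0$ give
\[
F_0(c)=UF_0(x)=U^{1-\chi(l)}F_l(x)=U^{-\chi(l)}F_l(c)=0,
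\]
a contradiction. Hence $\sigma(\xi)=0$.

The consequences follow as in \cite{KO}. A Stein cobordism from $(M,\xi)$ to
$(M',\xi')$ induces an $\F[U]$-linear map $HF^+(-M')\to HF^+(-M)$ sending
$c^+(\xi')$ to $c^+(\xi)$ \cite{OSc,K}. So no such cobordism exists when
$c^+(\xi')$ is in the image of $U$. This holds in case (1) by
\cite[Theorem 1.2]{OSS}. It holds in case (2) because the link of a rational
singularity is an L-space \cite[Theorems 6.3 and 8.3]{N}, so that $U$ is
surjective on $HF^+(-M')$. Case (3) is trivial. \qed

\section{Example}\label{s:ex}

The minimal resolution of $x^2+y^3+z^7=0$ is not good: its exceptional set is a
cuspidal rational curve $C$ with $C\cdot C=-1$, $K_0=-\PD(C)$ and $\chi(C)=0$.
Three blow-ups give a central sphere $b_0$ of weight $-1$ meeting spheres
$b_1,b_2,b_3$ of weights $-2,-3,-7$. The total transform of $C$ is
$6b_0+3b_1+2b_2+b_3$. Writing cycles by their coefficients, one descent of the
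kind found in Proposition~\ref{p:key} is
\[
\underbrace{6321,\ 5321,\ 5221,\ 4221,\ 4211,\ 3211,\ 3111,\ 2111}_{\chi=0},\
\underbrace{1111,\ 1110,\ 1100,\ 1000}_{\chi=1},\ 0000 .
\]
It shows that $UF_{X_0,K_0}=UF_{X_0,-K_0}$. The maps $F_{X_0,\pm K_0}$ thus
agree on the image of $U$. By (H3) they differ on the canonical contact class
of $\Sigma(2,3,7)$, which therefore lies outside that image.

\end{document}
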